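\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\inp}{inp}
\DeclareMathOperator{\bdn}{bdn}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\val}{val}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\m}{\mathfrak{m}}

\title{A short proof of $\inp$-minimality transfer\\ for Henselian valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Chernikov and Simon: a Henselian valued field of equicharacteristic $0$ is $\inp$-minimal provided that its value group and its residue field $k$ are $\inp$-minimal and $k^\times/(k^\times)^p$ is finite for each prime $p$. The theorem applies in particular to non-principal ultraproducts of the $p$-adic fields.
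\end{abstract}

\section{Introduction}

Several of the dividing lines of Shelah's classification theory \cite{She} obey an Ax--Kochen principle: whether a Henselian valued field of equicharacteristic $0$ lies on the tame side is decided by its residue field and value group. Delon \cite{Del} proved this for NIP, and Chernikov \cite{Che} for $\mathrm{NTP}_2$. The second result covers the non-principal ultraproducts of the fields $\mathbb{Q}_p$, which are neither NIP nor simple. The complexity of an $\mathrm{NTP}_2$ theory is measured by its burden \cite{Adl}, and we are concerned here with theories of burden $1$.

\begin{defn}
Work in a monster model, and let $S$ be a sort. An \emph{$\inp$-pattern of depth $2$} in $S$, or simply a \emph{pattern}, consists of two rows of definable sets $X_i=\phi(S,a_i)$ and $Y_j=\psi(S,b_j)$, each with an infinite index set, such that:
\begin{enumerate}
\item for some $m$, each row is \emph{$m$-inconsistent}, that is, no point belongs to its members for $m$ different indices;
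\item $X_i\cap Y_j\neq\emptyset$ for all $i,j$.
\end{enumerate}
A structure is \emph{$\inp$-minimal} if no sort of its monster model carries a pattern.
\end{defn}

Chernikov and Simon proved the following transfer theorem.

\begin{thm}[\cite{CS}]\label{thm:main}
Let $\bar K=(K,\RV,\rv)$ be a Henselian valued field of equicharacteristic $0$ in the $\RV$-language, with residue field $k$ and value group $\Gamma$. If $k$ and $\Gamma$ are $\inp$-minimal and $k^\times/(k^\times)^p$ is finite for every prime $p$, then $\bar K$ is $\inp$-minimal.
\end{thm}

Pseudofinite fields and $\mathbb{Z}$-groups are $\inp$-minimal, and in a pseudofinite field the $p$-th powers have index at most $p$. This gives the motivating application.

\begin{cor}[\cite{CS}]
If $\mathcal U$ is a non-principal ultrafilter on the primes, then $\prod_p\mathbb{Q}_p/\mathcal U$ is $\inp$-minimal.
\end{cor}

The proof in \cite{CS} passes from $K$ to $\RV$ by a case analysis on the shapes of two indiscernible sequences, together with an induction on the number of centers in a formula. It then establishes a quantifier elimination for $\RV$, and reaches $k$ and $\Gamma$ by a second case analysis. Touchard \cite{Tou} later computed the burden of every Henselian valued field of equicharacteristic $0$, among other valued fields. He also goes through $\RV$, and uses the quantifier elimination for pure short exact sequences from \cite{ACGZ}. Sinclair \cite{Sin} treats the Denef--Pas language.

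We give a shorter proof of Theorem \ref{thm:main}. We keep the route through $\RV$, and our only input from the model theory of valued fields is Fact \ref{fact:flenner}, which is also the starting point of \cite{CS}. The main change is that we never rewrite the formulas of a pattern. To push a pattern forward along a map, we replace each of its sets by the set of \emph{fibers that it contains}. The rows then stay inconsistent automatically, and it suffices to find one fiber contained in $X_0\cap Y_0$.

In Section \ref{sec:RV} we find such a fiber for a map $x\mapsto\rv(x-e)$. The comparison of distances at the start of that argument comes from \cite[Section 2]{CS}, and re-centering at a point taken from one of the rows is used in both \cite{CS} and \cite{Tou}. In Section \ref{sec:definable} a short automorphism argument takes the place of the quantifier elimination for $\RV$. In Section \ref{sec:final} we push the pattern down to $k$ or $\Gamma$. As in \cite[Section 4]{CS}, this step turns on whether a certain value is definable from the parameters of a row.

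\section{Reduction to $\RV$}\label{sec:RV}

From now on $\bar K$ is a monster model of the theory of a Henselian valued field of equicharacteristic $0$, and ``definable'' allows parameters. Let $\m$ be the maximal ideal of the valuation ring. Put $\RV^\times=K^\times/(1+\m)$ and $\RV=\RV^\times\cup\{0\}$, and let $\rv:K\to\RV$ be the quotient map, with $\rv(0)=0$. The $\RV$-language consists of the ring language on $K$, the map $\rv$, the multiplication of $\RV$, and the relation $\oplus=\{(\rv(x),\rv(y),\rv(x+y)):x,y\in K\}$.

\begin{fact}\label{fact:flenner}
\leavevmode
\begin{enumerate}
\item \cite[Proposition 5.1]{Fle} For every definable $X\subseteq K$ there is a finite non-empty $C\subseteq K$ such that membership of $x$ in $X$ depends only on the tuple $(\rv(x-c))_{c\in C}$.
\item (Elimination of field quantifiers, \cite{Kuh}, \cite[Section 4]{Fle}.) Every definable subset of $\RV$ is definable in $(\RV,\cdot,\oplus)$ with parameters from $\RV$.
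\end{enumerate}
\end{fact}

By Ramsey's theorem and compactness, the parameters of any pattern can be replaced by \emph{mutually indiscernible} sequences $(a_i)_{i\in\mathbb Z}$ and $(b_j)_{j\in\mathbb Z}$, meaning that each is indiscernible over the other. This keeps the formulas $\phi,\psi$, as well as every parameter-free first-order property common to all the $a_i$ or to all the $b_j$. For such sequences we will use the following observation, and its mirror image.

\begin{rem}\label{rem:dcl}
Let $D_i$ be the set defined by $\theta(x,a_i)$, where $\theta$ has no other parameters. If $\bigcap_i D_i=\emptyset$, then $D_0\cap\dcl(b_0)=\emptyset$. Indeed, by indiscernibility over $b_0$, a point of $D_0\cap\dcl(b_0)$ would lie in every $D_i$.
\end{rem}

For $c,d\in K$, the fiber through $d$ of the map $x\mapsto\rv(x-c)$ is
\[
B(d,c)=d+(d-c)\m .
\]
It is immediate from this formula that
\begin{align}
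\val(d-e)\geq\val(d-c)&\implies B(d,e)\subseteq B(d,c),\label{eq:nested}\\
\val(d-e)>\val(d-c)&\implies e\in B(d,c).\label{eq:inside}
\end{align}
Borrowing a word from \cite{CHR}, say that a finite set $C$ \emph{prepares} $X\subseteq K$ if for every $d\in X$ there is $c\in C$ with $B(d,c)\subseteq X$. The set $C$ of Fact \ref{fact:flenner}(1) prepares $X$: choose $c\in C$ with $\val(d-c)$ maximal and apply \eqref{eq:nested}. Being prepared by $n$ points is a first-order condition. So, by saturation, a single $n$ works for all instances of a given formula.

\begin{prop}\label{prop:RV}
If $K$ carries a pattern, then so does $\RV$.
\end{prop}

\begin{proof}
Let $X_i=\phi(K,a_i)$, $Y_j=\psi(K,b_j)$ be a pattern. Append to each $a_i$ a list of $n$ points preparing $X_i$, do the same for each $b_j$ and $Y_j$, and then make the rows mutually indiscernible. Fix $d\in X_0\cap Y_0$. There are coordinates $c_0$ of $a_0$ and $c'$ of $b_0$ with
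\[
B(d,c_0)\subseteq X_0,\qquad B(d,c')\subseteq Y_0 .
\]
By Remark \ref{rem:dcl}, $c'\notin X_0$ and $c_0\notin Y_0$. Hence \eqref{eq:inside} forces $\val(d-c_0)=\val(d-c')$. Call this value $\gamma$, and note that $\val(c_0-c')\geq\gamma$.

Let $c_i$ be the coordinate of $a_i$ corresponding to $c_0$. By indiscernibility over $b_0$, the sequence $(\val(c_i-c'))_{i\in\mathbb Z}$ is monotone. After reversing the first row if necessary, the point $e:=c_1$ therefore satisfies $\val(e-c')\geq\val(c_0-c')\geq\gamma$. It follows that $\val(d-e)\geq\gamma$, and \eqref{eq:nested} gives
\[
B(d,e)\subseteq X_0\cap Y_0 .
\]
For $i,j\leq0$ put
\[
Z_i=\{\xi\in\RV: e+\rv^{-1}(\xi)\subseteq X_i\},\qquad
W_j=\{\xi\in\RV: e+\rv^{-1}(\xi)\subseteq Y_j\}.
\]
As the sets $e+\rv^{-1}(\xi)$ are non-empty, these rows inherit $m$-inconsistency from the original ones. We have just seen that $\rv(d-e)\in Z_0\cap W_0$. For $i,j\leq 0$, the tuple $(a_i,a_1,b_j)$ has the same type as $(a_0,a_1,b_0)$, so $Z_i\cap W_j\neq\emptyset$ as well. Thus we have a pattern in $\RV$.
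\end{proof}

\section{Definable subsets of $\RV$}\label{sec:definable}

Let $R$ be the three-sorted structure formed by the monoid $\RV$, the field $k$ and the ordered group $\Gamma$, together with the maps in the exact sequence
\[
1\longrightarrow k^\times\longrightarrow\RV^\times\xrightarrow{\ \val\ }\Gamma\longrightarrow0 .
\]
We identify $k$ with its image in $\RV$. Being interpretable in $\bar K$, the structure $R$ is saturated. The next lemma is classical (compare \cite{Pas} and \cite[Section 2]{Fle}); we include the argument for completeness.

\begin{lem}\label{lem:embedded}
Every definable subset of $\RV$ is definable in $R$. Every definable subset of $k$ is definable in the field $k$, and every definable subset of $\Gamma$ is definable in the ordered group $\Gamma$.
\end{lem}

\begin{proof}
By Fact \ref{fact:flenner}(2), for the first statement it is enough to define $\oplus$ in $R$. This relation is symmetric in its first two arguments, and $\oplus(\xi,0,\zeta)$ means $\zeta=\xi$. For $\xi,\eta\neq0$ with $\val(\xi)\leq\val(\eta)$, the relation $\oplus(\xi,\eta,\zeta)$ says that
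\[
\begin{cases}
\zeta=\xi & \text{if }\val(\xi)<\val(\eta),\\
\zeta=(1+u)\xi & \text{if }\eta=u\xi\text{ with }u\in k^\times\setminus\{-1\},\\
\zeta=0\text{ or }\val(\zeta)>\val(\xi) & \text{if }\eta=(-1)\xi .
\end{cases}
\]

Since $\Gamma$ is torsion-free, $k^\times$ is a pure subgroup of $\RV^\times$. Since $k^\times$ is $\aleph_1$-saturated, it is pure-injective, and so $\RV^\times\cong k^\times\times\Gamma$. This makes $R$ definable in the disjoint union of the field $k$ and the ordered group $\Gamma$. In a disjoint union, every formula is equivalent to a Boolean combination of formulas that each involve only one of the two structures. The second statement now follows from the first.
\end{proof}

By saturation, finitely many formulas suffice in Lemma \ref{lem:embedded} for all members of a definable family. So, after passing to infinite subrows, a pattern in $\RV$, $k$ or $\Gamma$ is a pattern in the sense of $R$, the field $k$ or the ordered group $\Gamma$, respectively.

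From here on we work in $R$, and compute $\dcl$ and indiscernibility there. Every homomorphism $h:\Gamma\to k^\times$ gives a group automorphism $\eta\mapsto h(\val(\eta))\,\eta$ of $\RV^\times$, which fixes $k^\times$ pointwise and preserves $\val$. It therefore extends to an automorphism $\sigma_h$ of $R$ that is the identity on $k$ and on $\Gamma$. These well-known automorphisms tell us all that we need about definable sets.

\begin{lem}\label{lem:coset}
Let $Z\subseteq\RV$ be definable in $R$ over a tuple $a$, and let $\xi\in Z\setminus\{0\}$. If $\val(\xi)\notin\dcl(a)$, then $\xi\,(k^\times)^n\subseteq Z$ for some $n\geq1$.
\end{lem}

\begin{proof}
The group $P=\bigcap_{n\geq1}(k^\times)^n$ is divisible, by saturation. Let $\gamma=\val(\xi)$, and let $\Delta\leq\Gamma$ be generated by the values of those coordinates of $a$ that lie in $\RV^\times$. As $\gamma\notin\dcl(a)$ and $\Gamma$ is torsion-free, $\Delta$ contains no $r\gamma$ with $r\geq1$.

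Given $u\in P$, there is thus a homomorphism $\Delta+\mathbb Z\gamma\to P$ that is trivial on $\Delta$ and sends $\gamma$ to $u$. By divisibility of $P$ it extends to a homomorphism $h:\Gamma\to P$. Then $\sigma_h$ fixes $a$ and sends $\xi$ to $u\xi$, so $u\xi\in Z$. Hence $\xi P\subseteq Z$, and saturation gives $\xi\,(k^\times)^n\subseteq Z$ for some $n$.
\end{proof}

\section{Reduction from $\RV$ to $k$ and $\Gamma$}\label{sec:final}

\begin{prop}\label{prop:final}
Suppose that $k^\times/(k^\times)^n$ is finite for all $n\geq1$. If $\RV$ carries a pattern, then so does $k$ or $\Gamma$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:embedded}, we may take a pattern $(Z_i)$, $(W_j)$ that is defined in $R$, with $m$-inconsistent rows and mutually indiscernible parameters $(a_i)$, $(b_j)$. Fix $\xi\in Z_0\cap W_0$. Remark \ref{rem:dcl} shows that $\xi\neq0$. Let $\gamma=\val(\xi)$.

\smallskip\noindent
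\textbf{Case 1}: $\gamma\in\dcl(a_0)\cap\dcl(b_0)$.

\smallskip
Write $\gamma=f(a_0)=g(b_0)$, where $f$ and $g$ are $\emptyset$-definable functions. By mutual indiscernibility, for all $i,j$ we have $f(a_i)=g(b_0)=\gamma$, and $Z_i\cap W_j$ contains an element of value $f(a_i)$. So the sets $k^\times\cap\xi^{-1}Z_i$ and $k^\times\cap\xi^{-1}W_j$ form a pattern in $k$.

\smallskip\noindent
\textbf{Case 2}: otherwise. By symmetry, assume that $\gamma\notin\dcl(a_0)$.

\smallskip
Lemma \ref{lem:coset} gives $n$ with $\xi\,(k^\times)^n\subseteq Z_0$. Put
\[
D_i=\{\val(\eta):\eta\in\RV^\times,\ \eta\,(k^\times)^n\subseteq Z_i\},
\]
so that $\gamma\in D_0$. Each fiber of $\val$ is made up of $N=[k^\times:(k^\times)^n]$ cosets of $(k^\times)^n$, and each coset is contained in fewer than $m$ of the $Z_i$. Hence the row $(D_i)$ is $mN$-inconsistent.

Now Remark \ref{rem:dcl}, applied to $(D_i)$, shows that $\gamma\notin\dcl(b_0)$. The same construction therefore applies to $(W_j)$. It yields an $m'$-inconsistent row $(E_j)$, for some $m'$, with $\gamma\in E_0$. As $D_0\cap E_0\neq\emptyset$, mutual indiscernibility gives $D_i\cap E_j\neq\emptyset$ for all $i,j$. This is a pattern in $\Gamma$.
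\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
The hypotheses pass to the monster model. For any abelian group $G$ we have $[G:G^{rs}]\leq[G:G^r]\,[G:G^s]$, so $k^\times/(k^\times)^n$ is finite for all $n\geq1$. If either sort of $\bar K$ carried a pattern, then by Propositions \ref{prop:RV} and \ref{prop:final} so would $k$ or $\Gamma$. By Lemma \ref{lem:embedded}, this contradicts the $\inp$-minimality of the field $k$ or of the ordered group $\Gamma$. \qed

\subsection*{Remarks}

The two propositions hold, with the same proofs, for $\inp$-patterns with any number $\kappa\geq2$ of rows. In Proposition \ref{prop:RV}, choose $d$ in the $0$-th member of every row, and one center from each row. Comparing the rows in pairs shows that all these centers are at the same distance from $d$, so the point $e$ obtained from two of the rows serves for all of them. In Proposition \ref{prop:final}, the argument of Case 2 shows that $\gamma$ is definable over the $0$-th parameter either of every row or of none. Thus $\bdn(\bar K)=\max\{\bdn(k),\bdn(\Gamma)\}$ whenever all the groups $k^\times/(k^\times)^p$ are finite. This is a special case of Touchard's formula \cite{Tou}.

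The finiteness hypothesis is used only for the pigeonhole argument in Case 2. Touchard's formula shows that it is necessary when $\Gamma\neq0$, and a pattern is easy to exhibit if it fails. Suppose that $u_i$ $(i\in\omega)$ are units whose residues lie in distinct cosets of $(k^\times)^p$, and let $t\in\m\setminus\{0\}$. Then the sets $u_i(K^\times)^p$ and $\{x:\val(x)=\val(t^{pj})\}$ form a pattern in $K$. We do not address the question, raised in \cite{CS}, of whether every $\inp$-minimal field satisfies the hypothesis.

\end{document}
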